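\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\H{{\mathbb H}}
\def\A{{\mathcal A}}

\title{Cells with many facets and first passage percolation\\ in the Poisson hyperplane mosaic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider first passage percolation with independent passage times on the facets of a stationary, isotropic Poisson hyperplane mosaic. In every dimension $d\ge3$ we determine the time constant for every passage time distribution with finite mean. It is the same as if each facet had the smallest possible passage time, and so it vanishes for exponential passage times. Moreover, given the mosaic, connection probabilities in Bernoulli percolation do not decay exponentially for any $p>0$. The reason is that cells with arbitrarily many facets, although rare, cover nearly all of a nearly straight curve between distant points. We also prove that all three statements fail in the plane.
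\end{abstract}

\section{Introduction}

A basic question about a random mosaic is whether its exceptional cells affect its geometry at large scales. For the Poisson hyperplane mosaic this is delicate, because each hyperplane bounds infinitely many cells. Much is known about the exceptional cells themselves. Their shapes are described in \cite{HS}, and the probability of having $n$ facets decays faster than exponentially in $n$ \cite{BCR}. Extending \cite{CH}, Otto \cite{O} showed that the centers of the largest cells in a growing window are asymptotically Poisson. Hence the dependence created by shared hyperplanes disappears in that limit.

First passage percolation tests the same dependence in another way, since an optimal path can seek out exceptional cells. On $\Z^d$ the time constant is positive if and only if edges with passage time zero are subcritical \cite{K}. It is strictly larger than the trivial lower bound if the smallest passage time has small probability \cite{BK}. Positivity has also been proved for planar Poisson--Delaunay triangulations \cite{P} and for various strongly correlated lattice models \cite{AP}. For mosaics, Ziesche \cite{Z1,Z2} introduced a tameness condition. It implies a subcritical phase for percolation, and a positive time constant if the passage times have no large atom at zero. He notes that the Poisson hyperplane mosaic is not covered. For this mosaic he computes the limit shape when passage times are attached to entire hyperplanes, in which case straight segments are optimal.

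In this article we attach independent passage times to the facets, as in the lattice model and in the general theory of \cite{Z2}. We find that the outcome depends on the dimension. In the plane the time constant is nontrivial, as on the lattice. For $d\ge3$ it always equals the trivial lower bound, and Bernoulli percolation has no phase with exponential decay.

The proof for $d\ge3$ uses the fact that a Poisson process hardly changes if we add a point drawn from a set of large intensity. A path can follow such an added hyperplane by small sideways steps. The main obstacle is that these steps lead away from the hyperplanes added before. We overcome it by making the added hyperplanes part of a periodic arrangement and stepping only by periods. In the plane the obstacle is the opposite one: we have to exclude that a path collects more and more lines from different scales. We use a multiscale argument of the kind developed for Poisson cylinders in \cite{TW}. The closest work is that of Hirsch and Jahnel \cite{HJ} on Cox percolation on Poisson lines, which also uses estimates that are uniform over prescribed lines. They bound crossing probabilities, whereas we need to bound the proportion of exceptional sites on every path.

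Section 2 contains the definitions and the main results, and Section 3 two lemmas from integral geometry. In Section 4 we prove a general bound for time constants in dimension $d\ge3$, which we apply in Section 5. The multiscale argument is given in Section 6, and the planar results are deduced in Section 7.

\section{Preliminaries and Main Results}

Our notation follows \cite{O}. We write $o$ for the origin, $B(z,r)$ for a closed ball, $\kappa_d$ for the volume of the unit ball and $\sigma_{d-1}$ for the uniform distribution on $S^{d-1}$. Let $\H$ be the space of hyperplanes $H(u,r)=\{x\in\R^d:\langle x,u\rangle=r\}$, and let $\H_K$ be the set of those meeting $K\subset\R^d$. Throughout, $\eta$ is a Poisson process on $\H$ with intensity measure $\gamma\mu_{d-1}$, where $\gamma>0$ and
\[
\mu_{d-1}(\cdot)=\int_{S^{d-1}}\int_\R\mathbf 1\{H(u,r)\in\cdot\}\,\mathrm dr\,\sigma_{d-1}(\mathrm du).
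\]
Thus $\mu_{d-1}(\H_{B(z,r)})=2r$. The number of hyperplanes of $\eta$ meeting a segment $[x,y]$ is Poisson distributed with mean $\gamma_1\|x-y\|$, where
\[
\gamma_1:=\frac{2\gamma\kappa_{d-1}}{d\kappa_d}.
\]

Let $\omega$ be a locally finite set of hyperplanes, identified with its counting measure. Its \emph{cells} are the closures of the components of $\R^d\setminus\bigcup_{H\in\omega}H$. They are the vertices of the \emph{cell graph}, whose edges are the facets. Let $C_x$ be the cell containing $x$. To break ties, we take the cell containing $x+(s,s^2,\dots,s^d)$ for all small $s>0$. Let $D(x,y)$ be the number of hyperplanes separating $C_x$ from $C_y$. A generic segment between the two cells crosses these hyperplanes one at a time. Hence $D(x,y)$ is the graph distance, and
\begin{equation}\label{dist}
D(x,y)\le\omega(\H_{[x,y]}).
\end{equation}
We fix $u\in S^{d-1}$. For $\omega=\eta$ we have $D(o,tu)/t\to\gamma_1$ almost surely as $t\to\infty$.

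Let $F$ be a probability measure on $[0,\infty)$ with finite mean, and let $a$ be the minimum of its support. Given $\eta$, the facets receive independent passage times with law $F$. Let $T(x,y)$ be the infimum of the total passage time over all paths from $C_x$ to $C_y$ in the cell graph. Clearly $T(x,y)\ge aD(x,y)$.

\begin{theorem}\label{thmT}
\begin{enumerate}
\item[(a)] Let $d\ge3$. For every $F$ with finite mean, almost surely
\[
\lim_{t\to\infty}\frac{T(o,tu)}{t}=a\gamma_1.
\]
\item[(b)] Let $d=2$. There is an absolute constant $p_0>0$ such that, if $F(\{a\})<p_0$, then almost surely $\liminf_{t\to\infty}T(o,tu)/t>a\gamma_1$.
\end{enumerate}
\end{theorem}

For exponential passage times, that is, for the Eden growth model, the time constant is therefore positive if and only if $d=2$.

Next, declare the cells of $\omega$ open independently with probability $p$. Let $\P_p^\omega(x\leftrightarrow y)$ be the probability that some path from $C_x$ to $C_y$ in the cell graph consists of open cells.

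\begin{theorem}\label{thmP}
\begin{enumerate}
\item[(a)] If $d\ge3$ and $0<p\le1$, then almost surely $t^{-1}\log\P_p^\eta(o\leftrightarrow tu)\to0$ as $t\to\infty$.
\item[(b)] If $d=2$ and $p<p_0$, then almost surely $\limsup_{t\to\infty}t^{-1}\log\P_p^\eta(o\leftrightarrow tu)<0$.
\end{enumerate}
\end{theorem}

The third result describes the geometry behind the first two. Let $U_n(\omega)$ be the union of the interiors of all cells with at least $n$ facets, and let $|\cdot|$ denote length.

\begin{theorem}\label{thmU}
\begin{enumerate}
\item[(a)] Let $d\ge3$ and $n\ge1$. Almost surely there are polygonal curves $\Gamma_t$ from $o$ to $tu$ such that $|\Gamma_t|/t\to1$ and $|\Gamma_t\setminus U_n(\eta)|/t\to0$ as $t\to\infty$.
\item[(b)] Let $d=2$. There are $n\ge1$ and $c>0$ such that almost surely, for all large $t$, every polygonal curve $\Gamma$ from $o$ to $tu$ satisfies $|\Gamma\setminus U_n(\eta)|\ge ct$.
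\end{enumerate}
\end{theorem}

Informally, the curve in Theorem \ref{thmU}(a) runs through long thin prisms with $n$ sides. Along each prism there are $n$ disjoint routes in the cell graph, one beyond each side. If $n$ is large compared with the length of the prism, one of them has nearly minimal passage time.

\emph{Outlook.} Our proof gives no useful rate of convergence in Theorem \ref{thmT}(a), and it does not identify the best value of $p_0$. Theorem \ref{thmP}(a) makes no statement about infinite clusters. It would be interesting to know whether the critical probability is positive in dimension three. In that case the model would have a subcritical phase in which exponential decay fails throughout.

\section{Some Integral Geometry}

\subsection{Hyperplanes along a staircase}

Let $e_1,\dots,e_d$ be an orthonormal basis with $e_1=u$. For $\ell,K>0$ we define the cylinder
\[
Z(\ell,K):=\{su+y:\ 0\le s\le\ell,\ y\perp u,\ \|y\|\le K\}.
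\]
The next lemma provides many hyperplanes that are close to a given hyperplane on a chain of such cylinders. It involves three orthogonal directions, and this is where we need $d\ge3$.

\begin{lemma}\label{stair}
Let $u,v,\nu$ be nonzero and pairwise orthogonal with $\|v\|\ge1$, and let $f_0$ be an affine function with gradient $\nu$. For $\ell,K,\delta,\varepsilon>0$ there is $c>0$ with the following property. For each integer $N\ge20/\varepsilon$ there is a Borel set $\mathcal H\subset\H$ with $cN\le\mu_{d-1}(\mathcal H)<\infty$ such that every $H\in\mathcal H$ is the zero set of an affine function $f$ satisfying
\[
|f-f_0|\le\delta\quad\text{on }Z(\ell,K)+(k-1)\ell u+t_kv,\qquad k=1,\dots,N.
\]
Here $t_1,\dots,t_N$ are integers depending on $H$ and, with $t_0=t_{N+1}=0$,
\begin{equation}\label{var}
\sum_{k=0}^N|t_{k+1}-t_k|\le\varepsilon N.
\end{equation}
\end{lemma}

\begin{proof}
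Let $\theta:=\delta/(\|v\|+\ell+K)$ and
\[
Y:=\{y\in\nu^\perp:\ \|y\|<\theta,\ \langle y,v\rangle>\theta/2,\ \ell|\langle y,u\rangle|<\varepsilon\theta/20\}.
\]
This set is open in $\nu^\perp$ and contains $3\theta v/(4\|v\|)$. Let $\mathcal H$ consist of the zero sets of
\[
f(x)=f_0(x)+\langle x,y\rangle-s,\qquad y\in Y,\quad|s|\le\varepsilon\theta N/20.
\]
The unit normals $(\nu+y)/\|\nu+y\|$ fill a nonempty open subset of $S^{d-1}$ that does not depend on $N$. For each of them, the signed distance from $o$ ranges over an interval of length $\varepsilon\theta N/(10\|\nu+y\|)$. Hence $\mu_{d-1}(\mathcal H)$ is a positive constant times $N$.

Given $y$ and $s$, put
\[
t_k:=\Big\lfloor\frac{s-(k-1)\ell\langle y,u\rangle}{\langle y,v\rangle}\Big\rfloor,\qquad k=1,\dots,N.
\]
This sequence is monotone and $|t_k|\le\varepsilon N/5+1\le\varepsilon N/4$, which gives \eqref{var}. At the point $(k-1)\ell u+t_kv$ we have $|f-f_0|\le\langle y,v\rangle\le\theta\|v\|$. On the corresponding cylinder we obtain $|f-f_0|\le\theta(\|v\|+\ell+K)=\delta$.
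\end{proof}

\subsection{Distances between lines}

Let $d=2$. For a line $H$, let $f_H$ be an affine function with unit gradient that vanishes on $H$. It is unique up to sign. For $z\in\R^2$ and $s\ge1$ we use the metric
\[
d_{z,s}(H,H'):=\min_\pm\max_{B(z,s)}|f_H\pm f_{H'}|.
\]
Note that $\max_{B(z,s)}|h|=|h(z)|+s\|\nabla h\|$ for affine $h$.

\begin{lemma}\label{lines}
The following holds with an absolute constant $c$.
\begin{enumerate}
\item[(a)] A $d_{z,s}$-ball of radius $t$ has $\mu_1$-measure at most $ct^2/s$. For $r>0$ it can be covered by $c(1+t^2/r^2)$ sets of diameter at most $r$. The set $\H_{B(z,3s)}$ has $d_{z,s}$-diameter at most $8s$.
\item[(b)] Let $z,z'\in B(o,L)$ with $\|z-z'\|\ge R>0$, and let $\ell>0$. Then $\H_{B(z,3\ell)}\cap\H_{B(z',3\ell)}$ has $\mu_1$-measure at most $c\ell^2/R$ and $d_{o,L}$-diameter at most $c\ell L/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
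In the coordinates $(\nabla f_H,f_H(z))\in S^1\times\R$, the measure $\mu_1$ is the image of the product of $\sigma_1$ and Lebesgue measure. Up to sign, a ball of radius $t$ lies in the product of an arc of length at most $\pi t/s$ and an interval of length $2t$. This gives the first two claims in (a). The third follows from $|f_H(z)|\le3s$.

For a line as in (b) we have $|f_H(z)|\le3\ell$ and $|\langle\nabla f_H,z-z'\rangle|\le6\ell$. So, up to sign, $\nabla f_H$ is within distance $12\ell/R$ of a fixed unit vector orthogonal to $z-z'$. This gives the bound on the measure. The diameter is at most $6\ell+48\ell L/R$, and $R\le2L$.
\end{proof}

\section{Time constants and periodic arrangements}

In this section $d\ge3$. A \emph{cost} is a measurable function $g(\omega;x,y)\ge0$ such that, for some $c_g>0$ and all $\omega,x,y,z$,
\begin{align}
g(\omega+z;x+z,y+z)&=g(\omega;x,y),\label{g1}\\
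g(\omega;x,z)&\le g(\omega;x,y)+g(\omega;y,z),\label{g2}\\
g(\omega;x,y)&\le c_g\big(1+\|x-y\|+\omega(\H_{[x,y]})\big).\label{g3}
\end{align}
No monotonicity in $\omega$ is assumed. The function $t\mapsto\E g(\eta;o,tu)$ is subadditive and locally bounded, so the \emph{time constant}
\[
m(g):=\lim_{t\to\infty}\frac{\E g(\eta;o,tu)}t=\inf_{t>0}\frac{\E g(\eta;o,tu)}t
\]
exists. By Kingman's theorem \cite{Ki}, $g(\eta;o,ku)/k$ converges almost surely and in $L^1$ along the integers. Using \eqref{g2} and \eqref{g3} between consecutive integers, we get
\begin{equation}\label{king}
\E\Big[\limsup_{t\to\infty}\frac{g(\eta;o,tu)}t\Big]=m(g).
\end{equation}

Fix $n\ge1$, $b_1,\dots,b_n\in\R$ and $\delta\in(0,1/2)$. Let $\nu_i:=e_2+ie_3$. For a \emph{label} $(i,j)\in\{1,\dots,n\}\times\Z$ we put
\[
f_{ij}(x):=\langle x,\nu_i\rangle-b_i-j.
\]
The zero sets of these functions are parallel to $u$ and form an arrangement that is invariant under $\Z e_2+\Z e_3$. We call a hyperplane a \emph{copy of $(i,j)$ on $Z\subset\R^d$} if it is the zero set of an affine function $f$ with $|f-f_{ij}|\le\delta$ on $Z$.

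For a finite set $I$ of labels, let $\A(I,\ell,K)$ be the class of all families $A$ of hyperplanes such that
\begin{itemize}
\item $A$ is indexed by a finite set of labels containing $I$;
\item each member of $A$ is a copy of its label on $Z(\ell,K)$.
\end{itemize}
The following theorem says that any finite part of the periodic arrangement may be assumed to be present when we bound a time constant.

\begin{theorem}\label{free}
For every cost $g$ and every finite set $I$ of labels,
\[
m(g)\le\tau(I):=\inf_{\ell,K>0}\ \sup_{A\in\A(I,\ell,K)}\frac{\E g(\eta\cup A;o,\ell u)}{\ell}.
\]
\end{theorem}

We need a standard comparison of a Poisson process with its Palm versions.

\begin{lemma}\label{mecke}
Let $\mathcal H\subset\H$ be a Borel set with $\Theta:=\gamma\mu_{d-1}(\mathcal H)\in(0,\infty)$, and let $\varphi(\eta)\ge0$ be square integrable. Then
\[
\E\varphi(\eta)\le\sup_{H\in\mathcal H}\E\varphi(\eta\cup\{H\})+\Theta^{-1/2}\big(\E\varphi(\eta)^2\big)^{1/2}.
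\]
\end{lemma}

\begin{proof}
The Mecke equation \cite[Theorem 4.1]{LP} gives
\[
\E[\varphi(\eta)\eta(\mathcal H)]=\gamma\int_{\mathcal H}\E\varphi(\eta\cup\{H\})\,\mu_{d-1}(\mathrm dH).
\]
Hence $\E[\varphi(\eta)\eta(\mathcal H)/\Theta]$ is at most the supremum. Since $\E(1-\eta(\mathcal H)/\Theta)^2=1/\Theta$, the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
For $I=\emptyset$ we may take $A=\emptyset$, and so $m(g)\le\tau(\emptyset)$. For $I\ne\emptyset$, let $i$ be the largest first coordinate of a label in $I$, and let $q$ be the number of labels in $I$ with first coordinate $i$. We use induction on $(i,q)$ in the lexicographic order, which is a well-order. For each $\varepsilon>0$ we will find a finite set $I'$ that is empty or has a smaller pair, such that
\begin{equation}\label{step}
\tau(I')\le\tau(I)+3\varepsilon.
\end{equation}
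The induction hypothesis then gives $m(g)\le\tau(I)+3\varepsilon$, which proves the theorem. The set $I'$ will usually be much larger than $I$.

\emph{The choice of $I'$.} We may assume $\tau(I)<\infty$. Choose $\ell,K$ such that
\begin{equation}\label{block}
\E g(\eta\cup A;o,\ell u)\le(\tau(I)+\varepsilon)\ell,\qquad A\in\A(I,\ell,K).
\end{equation}
Fix a label $(i,j)\in I$ and let $v:=ie_2-e_3$. Then $u,v,\nu_i$ are pairwise orthogonal, and
\begin{equation}\label{shift}
f_{i'j'}(x+su+tv)=f_{i',\,j'-t(i-i')}(x),\qquad s\in\R,\ t\in\Z.
\end{equation}
For $\varepsilon'>0$ and an integer $N\ge20/\varepsilon'$, both to be chosen below, we put $L:=N\ell$, $K':=K+\varepsilon'N\|v\|$ and
\[
I':=\big\{(i',j'+t(i-i')):\ (i',j')\in I\setminus\{(i,j)\},\ t\in\Z,\ |t|\le\varepsilon'N\big\}.
\]
This set has exactly $q-1$ labels with first coordinate $i$, and none with a larger one. So it is empty or has a smaller pair.

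Let $A\in\A(I',L,K')$. Suppose first that $(i,j)$ is a label of $A$. Then $A-(k-1)\ell u\in\A(I,\ell,K)$ for $k=1,\dots,N$. By \eqref{g1}, \eqref{g2}, \eqref{block} and stationarity,
\[
\E g(\eta\cup A;o,Lu)\le(\tau(I)+\varepsilon)L.
\]
From now on we assume that $(i,j)$ is not a label of $A$.

\emph{The cost with one additional hyperplane.} Apply Lemma \ref{stair} with $f_0=f_{ij}$ and with $\varepsilon'$ in place of $\varepsilon$. Fix $H\in\mathcal H$, give it the label $(i,j)$, and let $x_k:=(k-1)\ell u+t_kv$. By \eqref{var} we have $|t_k|\le\varepsilon'N$, so that $Z(\ell,K)+x_k\subset Z(L,K')$. Hence every member of $A\cup\{H\}$ is a copy of its label on $Z(\ell,K)+x_k$.

Translate this family by $-x_k$ and relabel it by the bijection $(i',j')\mapsto(i',j'-t_k(i-i'))$. By \eqref{shift} and the definition of $I'$, the result belongs to $\A(I,\ell,K)$. Since $x_k$ does not depend on $\eta$, \eqref{block} gives
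\begin{equation}\label{along}
\E g(\eta\cup A\cup\{H\};x_k,x_k+\ell u)\le(\tau(I)+\varepsilon)\ell,\qquad k=1,\dots,N.
\end{equation}

To get from $o$ to $Lu$ we also need the segments from $k\ell u+t_kv$ to $k\ell u+t_{k+1}v$, for those $k\in\{0,\dots,N\}$ with $\Delta_k:=|t_{k+1}-t_k|\ge1$. They lie in $Z(L,K')$. If the member of $A$ with label $(i',j')$ meets such a segment, then $|f_{i'j'}|\le\delta$ at some point of it. The values of $\langle\cdot,\nu_{i'}\rangle$ on the segment fill an interval of length at most $n\Delta_k$. Hence at most $n(n\Delta_k+1)$ members of $A$ meet the segment. By \eqref{g3}, its expected cost is at most $c_1\Delta_k$, where $c_1$ depends only on $c_g$, $\gamma_1$ and $n$.

We now choose $\varepsilon':=\varepsilon\ell/c_1$. Then \eqref{g2}, \eqref{var} and \eqref{along} yield
\begin{equation}\label{withH}
\E g(\eta\cup A\cup\{H\};o,Lu)\le(\tau(I)+2\varepsilon)L,\qquad H\in\mathcal H.
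\end{equation}

\emph{Removing the additional hyperplane.} Let $\varphi(\omega):=g(\omega\cup A;o,Lu)$. At most $n$ members of $A$ meet $[o,Lu]$, because $2\delta<1$. So \eqref{g3} gives $(\E\varphi(\eta)^2)^{1/2}\le c_2L$, with $c_2$ independent of $A$ and $N$. Lemma \ref{mecke}, \eqref{withH} and $\mu_{d-1}(\mathcal H)\ge cN$ imply
\[
\frac{\E g(\eta\cup A;o,Lu)}L\le\tau(I)+2\varepsilon+\frac{c_2}{\sqrt{\gamma cN}}.
\]
For $N$ large the last term is at most $\varepsilon$, uniformly in $A$. This proves \eqref{step}.
\end{proof}

\section{Proofs in dimension $d\ge3$}

We choose the periodic arrangement so that it surrounds the line $\R u$ by a thin prism. Let $n\ge2$, $0<\rho\le1/(6\|\nu_n\|)$, $b_i:=\rho\|\nu_i\|$ and $I_0:=\{(1,0),\dots,(n,0)\}$.

\begin{lemma}\label{prism}
There is $\delta\in(0,1/2)$, depending only on $n$ and $\rho$, such that the following holds for all $\ell>0$, all $A\in\A(I_0,\ell,2\rho)$ and all $\omega$.
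\begin{enumerate}
\item[(a)] No member of $A$ meets $[o,\ell u]$.
\item[(b)] If $x\in[o,\ell u]$ and no hyperplane of $\omega$ meets $B(x,2\rho)$, then $x\in U_n(\omega\cup A)$.
\item[(c)] Suppose that no hyperplane of $\omega$ meets $B(o,2\rho)\cup B(\ell u,2\rho)$ and that $k:=\omega(\H_{[o,\ell u]})\ge1$. Then the cell graph of $\omega\cup A$ contains $n$ paths from $C_o$ to $C_{\ell u}$ that have $k+2$ edges each and share only their endpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
The unit vectors $u_i:=\nu_i/\|\nu_i\|$ are distinct. So there is $\beta\in(1,2]$ with $\beta\langle u_i,u_{i'}\rangle<1$ for $i\ne i'$. With $q_i:=\beta\rho u_i$ we have
\[
f_{i0}(o)<0,\qquad f_{i0}(q_i)>0,\qquad f_{i'0}(q_i)<0\quad(i'\ne i).
\]
Let $\delta<1/2$ be smaller than the absolute values of all these numbers. For $j\ne0$ we have $|f_{ij}|\ge1-3\rho\|\nu_i\|\ge1/2$ on $Z(\ell,2\rho)$. Thus only the members with labels in $I_0$ meet this cylinder. The functions $f_{ij}$ are constant in direction $u$. It follows that, for each $x\in[o,\ell u]$, the points $x$ and $x+q_i$ lie on no member of $A$ and are separated by exactly one member, the one with label $(i,0)$. This proves (a).

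In (b), the cells $C_{x+q_1},\dots,C_{x+q_n}$ are therefore $n$ distinct neighbors of $C_x$.

In (c), the cell $C_{q_i}$ is adjacent to $C_o$, and $C_{\ell u+q_i}$ is adjacent to $C_{\ell u}$. The points $q_i$ and $\ell u+q_i$ are separated by the $k$ hyperplanes of $\omega$ that separate $o$ from $\ell u$, and by no others. A shortest path between their cells has $k$ edges and crosses no member of $A$. Each of its cells is thus separated from $C_o$ by the member with label $(i,0)$ and by no other member. Hence these $n$ paths are disjoint and avoid $C_o$ and $C_{\ell u}$.
\end{proof}

In the following proofs we write $X:=\eta(\H_{[o,\ell u]})$, so that $\E X=\gamma_1\ell$. Let $\Omega_\rho$ be the event that some hyperplane of $\eta$ meets $B(o,2\rho)\cup B(\ell u,2\rho)$. Then $\P(\Omega_\rho)\le8\gamma\rho$.

\begin{proof}[Proof of Theorem \ref{thmT}(a)]
Let $w$ be the mean of $F$. Let $g(\omega;x,y)$ be the expected passage time from $C_x$ to $C_y$ in the cell graph of $\omega$. Since $g\le wD$, this is a cost by \eqref{dist}.

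Let $h_n(k)$ be the expected minimum of $n$ independent sums, each consisting of $k+2$ independent variables with law $F$. Then $h_n(k)\le w(k+2)$, and $h_n(k)\downarrow a(k+2)$ as $n\to\infty$. By Lemma \ref{prism}(a) and (c),
\[
g(\eta\cup A;o,\ell u)\le h_n(X)+wX\mathbf 1_{\Omega_\rho},\qquad A\in\A(I_0,\ell,2\rho).
\]
Theorem \ref{free} gives $\ell\,m(g)\le\E h_n(X)+w\E[X\mathbf 1_{\Omega_\rho}]$. Letting first $\rho\to0$ and then $n\to\infty$, we find $\ell\,m(g)\le a(\gamma_1\ell+2)$. Since $\ell$ is arbitrary, $m(g)\le a\gamma_1$.

By Kingman's theorem, $T(o,ku)/k$ converges almost surely along the integers to a random variable with mean $m(g)$. As $T\ge aD$, the limit is at least $a\gamma_1$, and so it equals $a\gamma_1$ almost surely. For $t\in[k,k+1]$, the difference $|T(o,tu)-T(o,ku)|$ is at most the total passage time of the facets meeting $[ku,(k+1)u]$. These totals are identically distributed with mean $w\gamma_1$, and hence almost surely $o(k)$.
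\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}(a)]
Let $g(\omega;x,y):=-\log\P_p^\omega(x\leftrightarrow y)$. Harris' inequality gives \eqref{g2}, and $g\le(D+1)\log(1/p)$ gives \eqref{g3}. Each path in Lemma \ref{prism}(c) has $k+1$ inner cells. Hence, for $A\in\A(I_0,\ell,2\rho)$,
\[
g(\eta\cup A;o,\ell u)\le\big(2+(X+1)\mathbf 1_{\Omega_\rho}\big)\log(1/p)-\log\big(1-(1-p^{X+1})^n\big).
\]
The last term, including its sign, is at most $(X+1)\log(1/p)$ and tends to $0$ as $n\to\infty$. We apply Theorem \ref{free} and let $\rho\to0$, $n\to\infty$ and $\ell\to\infty$, in this order. This gives $m(g)=0$, and the claim follows from \eqref{king}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmU}(a)]
We may assume $n\ge2$. Let $g(\omega;x,y)$ be the infimum of $|\Gamma|+|\Gamma\setminus U_n(\omega)|$ over all polygonal curves $\Gamma$ from $x$ to $y$. This is a cost, and $\|x-y\|\le g\le2\|x-y\|$. Taking $\Gamma=[o,\ell u]$ and using Lemma \ref{prism}(b), we get
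\[
\E g(\eta\cup A;o,\ell u)\le(1+4\gamma\rho)\ell,\qquad A\in\A(I_0,\ell,2\rho).
\]
Theorem \ref{free} and $\rho\to0$ give $m(g)=1$. By \eqref{king}, $g(\eta;o,tu)/t\to1$ almost surely. Since every curve from $o$ to $tu$ has length at least $t$, this is the assertion.
\end{proof}

\begin{remark}
(a) In \cite[Theorem 2.1 and Lemma 3.1]{Z2} it is shown that the convergence of $T(o,tu)/t$ is almost surely uniform in $u$. The assumptions are that the mosaic is ergodic, and that $F$ and the number of cells meeting a cube have finite moments of some order greater than $d$. Our mosaic is mixing, and this number has all moments. So for such $F$ and $d\ge3$, the set $t^{-1}\{x:T(o,x)\le t\}$ converges to $B(o,1/(a\gamma_1))$ if $a>0$. If $a=0$, it eventually covers every bounded set.

(b) The proof of Theorem \ref{thmP}(a) also works if the facets, rather than the cells, are open with probability $p$. The two-point function of the Ising model at inverse temperature $\beta$ is at least the connection probability of this model with $p=\tanh\beta$ (see \cite[Chapters 1 and 3]{G}). Hence, for $d\ge3$, Ising correlations on the cell graph do not decay exponentially at any finite temperature.
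\end{remark}

\section{Good sites in the plane}

Let $d=2$. A site $v\in\Z^2$ is \emph{good} for $\omega$ if at most $K$ lines of $\omega$ meet $B(v,9)$ and every cell meeting $B(v,2)$ lies in the interior of $B(v,9)$. Otherwise it is \emph{bad}. This depends only on $\omega\cap\H_{B(v,9)}$. A \emph{lattice path} is a self-avoiding nearest neighbor path in $\Z^2$.

\begin{proposition}\label{good}
There are $\gamma>0$ and $K\ge1$ such that almost surely, for all large $m$, every lattice path with $m$ sites that starts at $o$ contains at least $m/2$ sites that are good for $\eta$.
\end{proposition}

We fix $J_0:=40000$ and $J:=30J_0^2$. For a large integer $L_0$ we put
\[
\gamma:=L_0^{0.01},\quad K:=J+\lceil100\gamma\rceil,\quad L_{k+1}:=L_k^{10},\quad\varepsilon_0:=0,\quad\varepsilon_{k+1}:=\varepsilon_k+L_k^{-1/10}.
\]
In this section $c$ denotes positive absolute constants that may change from line to line. We take $L_0$ so large that $\sup_k\varepsilon_k\le1/4$ and that the inequalities between powers of $L_k$ used below hold.

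The induction allows a bounded number of extra lines, provided that no other line runs close to them. This condition prevents extra lines from accumulating over the scales. A set $\Lambda$ of at most $J$ lines is \emph{admissible for $(\omega,z,s)$} if
\[
d_{z,s}(G,H)>s^{1/3}\qquad\text{for all }G\in\Lambda\cap\H_{B(z,2s)}\text{ and }H\in\omega\setminus\Lambda.
\]
The set $\Lambda$ may be empty, and it may contain lines of $\omega$.

For $z\in\Z^2$, let $E_k(z)$ be the set of all $\omega$ with the following property. There are a set $\Lambda$ that is admissible for $(\omega,z,L_k)$ and a lattice path with $L_k$ sites starting at $z$, such that more than $\varepsilon_kL_k$ of its sites are bad for $\omega\cup\Lambda$. Whether $\omega\in E_k(z)$ depends only on $\omega\cap\H_{B(z,3L_k)}$. The set $E_k(z)$ is analytic, and hence measurable after completion.

Fix $k$ and write $\ell:=L_k$, $L:=L_{k+1}$ and $V:=\Z^2\cap B(o,L)$. We call $\omega$ \emph{regular} if it satisfies the following two conditions.
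\begin{enumerate}
\item[(R1)] For $(z,s)=(o,L)$ and for all $(z,s)\in V\times\{\ell\}$, every subset of $\omega\cap\H_{B(z,3s)}$ with $d_{z,s}$-diameter at most $s^{0.49}$ has at most $J_0$ elements.
\item[(R2)] For $z,z'\in V$ with $\|z-z'\|\ge\ell^3$, at most $J_0$ lines of $\omega$ meet both $B(z,3\ell)$ and $B(z',3\ell)$.
\end{enumerate}
Given points $z_1,\dots,z_{31}$, we write $\omega_i$ for the set of lines of $\omega$ that meet $B(z_i,3\ell)$ and none of the discs $B(z_j,3\ell)$ with $j\ne i$.

\begin{lemma}\label{cascade}
Let $\omega\in E_{k+1}(o)$ be regular. Then there are $z_1,\dots,z_{31}\in V$ with mutual distances at least $\ell^3$ such that $\omega_i\in E_k(z_i)$ for all $i$.
\end{lemma}

\begin{proof}
Take a set $\Lambda$ and a path as in the definition of $E_{k+1}(o)$. We cut the path into $\ell^9$ pieces with $\ell$ sites each. A piece is \emph{heavy} for a system of lines if more than $\varepsilon_k\ell$ of its sites are bad for this system. A piece starting at $z$ is of
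\begin{itemize}
\item \emph{type 1} if it is heavy for $\omega$;
\item \emph{type 2} if it is not of type 1, it is heavy for $\omega\cup\Lambda$, and $\Lambda$ is admissible for $(\omega,z,\ell)$;
\item \emph{type 3} if it is not of type 1 and $\Lambda$ is not admissible for $(\omega,z,\ell)$.
\end{itemize}
The remaining pieces are not heavy for $\omega\cup\Lambda$.

\emph{The contribution of type 3.} We claim that the pieces of type 3 together contain at most $cL\ell^{-2/15}$ sites within distance $9$ of a line of $\Lambda$.

For such a piece, starting at $z$, there are $G\in\Lambda\cap\H_{B(z,2\ell)}$ and $H\in\omega\setminus\Lambda$ with $d_{z,\ell}(G,H)\le\ell^{1/3}$. With suitable signs, $h:=f_H-f_G$ and $\psi:=\|\nabla h\|$ satisfy $|h(z)|\le\ell^{1/3}$ and $\psi\le\ell^{-2/3}$. In particular, $H$ meets $B(o,3L)$, and the pair $(G,H)$ determines $h$ up to sign. Since $\Lambda$ is admissible for $(\omega,o,L)$,
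\[
L^{1/3}<d_{o,L}(G,H)\le\ell^{1/3}+2L\psi.
\]
It follows that
\begin{equation}\label{psi}
L^{-2/3}/3\le\psi\le\ell^{-2/3}\qquad\text{and}\qquad d_{o,L}(G,H)\le3L\psi.
\end{equation}

Fix the pair $(G,H)$. At the orthogonal projection of $z$ onto $G$ we have $|h|\le\ell^{1/3}+2\ell\psi\le3\ell^{1/3}$. The slope of $h$ along $G$ has absolute value at least $\psi/2$. So the possible projections lie in an interval of length at most $12\ell^{1/3}/\psi$. As $\ell\le\ell^{1/3}/\psi$, all pieces belonging to $(G,H)$ lie in one disc of radius $c\ell^{1/3}/\psi$. This disc contains at most $c\ell^{1/3}/\psi$ sites within distance $9$ of a line of $\Lambda$.

For fixed $G$ and $s>0$, the number of lines $H$ as above with $s/2<\psi\le s$ is at most $c(1+L^{1.02}s^2)$. This follows from \eqref{psi}, Lemma \ref{lines}(a) and (R1). We sum over $G\in\Lambda$ and over the powers $s$ of $2$ allowed by \eqref{psi}. The result is at most
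\[
c\ell^{1/3}\sum_s\big(s^{-1}+L^{1.02}s\big)\le c\ell^{1/3}\big(L^{2/3}+L^{1.02}\ell^{-2/3}\big)\le cL\ell^{-2/15},
\]
which proves the claim.

Adding $\Lambda$ only affects sites within distance $9$ of its lines. Hence the pieces that are not of type 1 or 2 contain at most $\varepsilon_kL+cL\ell^{-2/15}$ sites that are bad for $\omega\cup\Lambda$. The whole path contains more than $\varepsilon_kL+L\ell^{-1/10}$ such sites. So at least $\ell^{8.9}/2$ pieces are of type 1 or 2, and one of these types occurs at least $\ell^{8.5}$ times.

\emph{Many pieces of type 1.} The starting points are distinct, and a disc of radius $\ell^3$ contains at most $c\ell^6$ of them. Thus we can choose $31$ pieces of type 1 whose starting points $z_i$ have mutual distances at least $\ell^3$. Let $\bar\omega_i:=\omega\cap\H_{B(z_i,3\ell)}$. By (R2), the set $\bar\omega_i\setminus\omega_i$ has at most $30J_0$ elements.

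Join two lines of $\bar\omega_i$ if their $d_{z_i,\ell}$-distance is at most $\ell^{1/3}$. A connected set of $J_0+1$ lines would have diameter at most $J_0\ell^{1/3}\le\ell^{0.49}$, which is excluded by (R1). So every component has at most $J_0$ elements. Let $\Lambda_i$ be the union of the components that intersect $\bar\omega_i\setminus\omega_i$. It has at most $J$ elements and is admissible for $(\omega_i,z_i,\ell)$. The $i$th piece is heavy for $\bar\omega_i=\omega_i\cup\Lambda_i$. Hence $\omega_i\in E_k(z_i)$.

\emph{Many pieces of type 2.} If a piece of type 2 starts at $z$, then some line of $\Lambda$ meets $B(z,2\ell)$. For at least $\ell^{8.5}/J$ pieces this is the same line $G$. These pieces are disjoint, have $\ell$ sites each, and lie within distance $3\ell$ of $G$. So at most $c\ell^8$ of them start in any disc of radius $\ell^8$. Thus we can choose $31$ of them whose starting points $z_i$ have mutual distances at least $\ell^8$.

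Suppose that $H\in\omega$ meets two of the discs $B(z_i,3\ell)$. Since $G$ also meets both, Lemma \ref{lines}(b) gives $d_{o,L}(G,H)\le c\ell^3\le L^{1/3}$. As $\Lambda$ is admissible for $(\omega,o,L)$, we conclude that $H\in\Lambda$. Therefore $\omega_i\cup\Lambda$ and $\omega\cup\Lambda$ have the same lines in $\H_{B(z_i,3\ell)}$, and the $i$th piece is heavy for $\omega_i\cup\Lambda$. Moreover, $\Lambda$ is admissible for $(\omega,z_i,\ell)$, and hence for $(\omega_i,z_i,\ell)$. Again $\omega_i\in E_k(z_i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{good}]
We show by induction that
\begin{equation}\label{pk}
\P(\eta\in E_k(z))\le L_k^{-30},\qquad k\ge0,\ z\in\Z^2.
\end{equation}

\emph{The initial scale.} Suppose that at most $100\gamma$ lines of $\eta$ meet $B(v,9)$, and that each side of the square $v+[-6,6]^2$ is strictly separated from $B(v,2)$ by a line of $\eta$. Then $v$ is good for $\eta\cup\Lambda$ whenever $\Lambda$ has at most $J$ elements. The first condition fails with probability at most $\exp(18\gamma(\mathrm e-1)-100\gamma)\le\mathrm e^{-\gamma}$. The second fails with probability at most $4\mathrm e^{-c\gamma}$. Since $\gamma=L_0^{0.01}$, a union bound over the sites of $B(z,L_0)$ gives \eqref{pk} for $k=0$.

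\emph{The probability of regularity.} Fix $(z,s)$ as in (R1). By Lemma \ref{lines}(a), there are at most $cs^2$ balls of $d_{z,s}$-radius $2s^{0.49}$ such that every subset of $\H_{B(z,3s)}$ with diameter at most $s^{0.49}$ lies in one of them. Each ball has intensity at most $c\gamma s^{-0.02}\le cs^{-0.01}$. So it contains more than $J_0$ lines with probability at most $(cs^{-0.01})^{J_0}\le cs^{-400}$. By Lemma \ref{lines}(b), each set of lines in (R2) has intensity at most $c\gamma/\ell\le c\ell^{-0.99}$. Hence $\eta$ fails to be regular with probability at most
\[
cL^{-398}+cL^2\ell^{-398}+cL^4\ell^{-0.99J_0}\le L^{-30}/2.
\]

\emph{The induction step.} Fix $z_1,\dots,z_{31}\in V$ with mutual distances at least $\ell^3$. The processes $\eta_1,\dots,\eta_{31}$ are independent. As in the decorrelation argument in \cite[Section 7]{O}, we compare each of them with $\eta$ by conditioning. The law of $\eta_i$ is that of $\eta\cap\H_{B(z_i,3\ell)}$, given that none of these lines meets another disc $B(z_j,3\ell)$. This condition has probability at least $\exp(-c\ell^{-0.99})\ge1/2$. Thus $\P(\eta_i\in E_k(z_i))\le2\ell^{-30}$. Lemma \ref{cascade} now gives
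\[
\P(\eta\in E_{k+1}(o))\le L^{-30}/2+(cL^2\ell^{-30})^{31}\le L^{-30}/2+c\ell^{-310}\le L^{-30}.
\]
By stationarity, this proves \eqref{pk}.

\emph{Paths of arbitrary length.} We have $\sum_kL_{k+1}^2L_k^{-30}<\infty$. So almost surely, for all large $k$, we have $\eta\notin E_k(z)$ for all sites $z\in B(o,10L_{k+1})$. Given a large $m$, choose $k$ with $10L_k\le m<10L_{k+1}$. A lattice path from $o$ with $m$ sites consists of pieces with $L_k$ sites and a remainder with at most $m/10$ sites. The empty set is always admissible, so each piece has at most $\varepsilon_kL_k$ bad sites. Hence the path has at most $m/4+m/10\le m/2$ bad sites.
\end{proof}

\section{Proofs in dimension two}

A change of $\gamma$ amounts to a dilation of the mosaic. We may therefore take $\gamma$ and $K$ from Proposition \ref{good}, and we define $p_0$ by $4K^2p_0=8^{-1444}$. We fix a realization of $\eta$ for which the conclusion of the proposition holds and $D(o,tu)/t\to\gamma_1$. All probabilities below are conditional on $\eta$.

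Let $t$ be large, $m:=\lfloor t\rfloor$ and $M:=\lceil m/722\rceil$. There are at most $4^m$ lattice paths $\pi$ from $o$ with $m$ sites. For each of them, some residue class modulo $19\Z^2$ contains at least $M$ of its good sites, since $722=2\cdot19^2$. We fix a set $S(\pi)$ of $M$ such sites. The discs $B(v,9)$ with $v\in S(\pi)$ are disjoint, and each contains at most $K^2$ cells and at most $K^2$ facets.

Let $\Gamma$ be a polygonal curve from $o$ to $tu$. The sites $v$ for which $v+[-1/2,1/2]^2$ meets $\Gamma$ form a connected subset of $\Z^2$. It contains $o$ and a site within distance $1$ of $tu$, and hence a lattice path from $o$ with $m$ sites. Thus
\begin{equation}\label{hit}
\text{there is $\pi$ such that $\Gamma$ meets $B(v,1)$ for every $v\in S(\pi)$.}
\end{equation}
For a path from $C_o$ to $C_{tu}$ in the cell graph, we can apply \eqref{hit} to a curve inside the union of its cells. Since the sites in $S(\pi)$ are good, we obtain that
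\begin{equation}\label{hitcell}
\text{there is $\pi$ such that $B(v,9)$ contains a cell of the path for every $v\in S(\pi)$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmT}(b)]
Choose $h>0$ with $F([a,a+h))<p_0$. Call a good site $v$ \emph{fast} if $B(v,9)$ contains a facet with passage time less than $a+h$. This has probability at most $K^2p_0$, independently for the sites of $S(\pi)$. Hence the probability that some $S(\pi)$ contains at least $M/2$ fast sites is at most
\[
4^m2^M(K^2p_0)^{M/2}=4^m8^{-722M}\le2^{-m}.
\]
By the Borel--Cantelli lemma, almost surely this occurs for only finitely many $m$.

Now consider a path from $C_o$ to $C_{tu}$ with $t$ large. It crosses at least $D(o,tu)\ge1$ facets, among them a facet of each of its cells. By \eqref{hitcell}, at least $M/2$ of the crossed facets have passage time at least $a+h$. Therefore $T(o,tu)\ge aD(o,tu)+hM/2$, and
\[
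\liminf_{t\to\infty}\frac{T(o,tu)}t\ge a\gamma_1+\frac h{1444}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}(b)]
If $o\leftrightarrow tu$, then by \eqref{hitcell} there is $\pi$ such that each disc $B(v,9)$ with $v\in S(\pi)$ contains an open cell. For $p<p_0$ this gives
\[
\P_p^\eta(o\leftrightarrow tu)\le4^m(K^2p)^M\le2^{-m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmU}(b)]
If $v$ is good, then every cell meeting $B(v,2)$ has at most $K$ facets, so that $B(v,2)\cap U_{K+1}(\eta)=\emptyset$. Take $\pi$ as in \eqref{hit}. For $t>4$, the curve $\Gamma$ has length at least $1$ in each of the disjoint discs $B(v,2)$ with $v\in S(\pi)$. Hence $|\Gamma\setminus U_{K+1}(\eta)|\ge M\ge\lfloor t\rfloor/722$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} S.~Andres and A.~Pr\'evost. First passage percolation with long-range correlations and applications to random Schr\"odinger operators. arXiv:2112.12096, 2021.
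\bibitem{BK} J.~van den Berg and H.~Kesten. Inequalities for the time constant in first-passage percolation. \emph{Ann. Appl. Probab.} 3 (1993), 56--80.
\bibitem{BCR} G.~Bonnet, P.~Calka and M.~Reitzner. Cells with many facets in a Poisson hyperplane tessellation. \emph{Adv. Math.} 324 (2018), 203--240.
\bibitem{CH} N.~Chenavier and R.~Hemsley. Extremes for the inradius in the Poisson line tessellation. \emph{Adv. in Appl. Probab.} 48 (2016), 544--573.
\bibitem{G} G.~Grimmett. \emph{The Random-Cluster Model.} Springer, 2006.
\bibitem{HJ} C.~Hirsch and B.~Jahnel. A nontrivial phase transition for isotropic Poisson line Cox percolation. arXiv:2612.13031, 2026.
\bibitem{HS} D.~Hug and R.~Schneider. Asymptotic shapes of large cells in random tessellations. \emph{Geom. Funct. Anal.} 17 (2007), 156--191.
\bibitem{K} H.~Kesten. Aspects of first passage percolation. In \emph{Lecture Notes in Math.} 1180, 125--264. Springer, 1986.
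\bibitem{Ki} J.~F.~C.~Kingman. The ergodic theory of subadditive stochastic processes. \emph{J. Roy. Statist. Soc. Ser. B} 30 (1968), 499--510.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process.} Cambridge University Press, 2017.
\bibitem{O} M.~Otto. Extremal behavior of large cells in the Poisson hyperplane mosaic. arXiv:2106.14823, 2021.
\bibitem{P} L.~P.~R.~Pimentel. The time constant and critical probabilities in percolation models. arXiv:math/0411560, 2004.
\bibitem{TW} J.~Tykesson and D.~Windisch. Percolation in the vacant set of Poisson cylinders. \emph{Probab. Theory Related Fields} 154 (2012), 165--191.
\bibitem{Z1} S.~Ziesche. Bernoulli percolation on random tessellations. arXiv:1609.04707, 2016.
\bibitem{Z2} S.~Ziesche. First passage percolation in Euclidean space and on random tessellations. arXiv:1611.02005, 2016.
\end{thebibliography}

\end{document}
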